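\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs of two functional inequalities on increasing subsets of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Sun and Yu proved two functional inequalities for increasing subsets of the hypercube: a Poincar\'e inequality, and a sharp $p$-biased version of an inequality of Samorodnitsky. We give much shorter proofs of both. The first follows, with a slightly better constant, from comparing two sums of squares term by term. The second follows, together with its equality case, from the Cauchy--Schwarz inequality and the convexity of $x\mapsto x^r$. As a consequence we recover the sharp bound on the mean first exit time of Glauber dynamics from an increasing set.
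\end{abstract}

\section{Introduction}

Many inequalities on the discrete cube are proved by splitting the cube into two halves and inducting on the dimension. The difficulty then lies in an inequality between a few real numbers, which may need a long calculation. This note concerns the two main theorems of Chang, Sun and Yu~\cite{CSY}. We keep their induction on the dimension and show that in both cases the calculation can be avoided. Neither proof uses any outside result.

Throughout, $x^{\oplus i}$ is the point $x\in\{0,1\}^n$ with its $i$-th coordinate flipped, and $\mu$ is the uniform measure. The cube is ordered coordinatewise, and a set $A$ is \emph{increasing} if $x\in A$ and $x\le y$ imply $y\in A$.

\subsection{Poincar\'e inequality and the censored walk}

Ding and Mossel~\cite{DM} studied the lazy random walk on the cube in which every move out of an increasing set $A$ is rejected. They proved that it mixes in $O(n^3)$ steps when $\mu(A)$ is bounded below. Its spectral gap is determined by the best constant in a Poincar\'e inequality. For $f:A\to\R$, let $\Var_A[f]$ be the variance under the uniform measure on $A$, and put
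\[
\mathcal E_A(f)=\frac14\sum_{i=1}^n\underset{x\sim A}{\E}\Big[\big(f(x)-f(x^{\oplus i})\big)^2\,\one_{\{x^{\oplus i}\in A\}}\Big].
\]
The optimal order of the gap, and with it an $O(n^2)$ mixing bound, is due to Fei and Ferreira Pinto Jr.

\begin{theorem}[{\cite[Theorem 1.6]{FF}}]\label{thm:FF}
If $A\subseteq\{0,1\}^n$ is non-empty and increasing, then every $f:A\to\R$ satisfies
\[
\Var_A[f]\le\frac{1}{1-\sqrt{1-\mu(A)}}\,\mathcal E_A(f).
\]
\end{theorem}

Their proof combines a directed heat flow with an approximate FKG inequality. Chang, Sun and Yu~\cite[Theorem 2]{CSY} gave an inductive proof with twice this constant. They decompose the variance, reduce to piecewise constant functions by showing that a certain matrix is positive semidefinite, and then check a five-point inequality through its discriminant. We prove the following slightly stronger form of their theorem.

\begin{theorem}\label{thm:poincare}
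If $A\subseteq\{0,1\}^n$ is non-empty and increasing, and $a=\mu(A)$, then every $f:A\to\R$ satisfies
\[
\Var_A[f]\le\frac{4-2a}{a}\,\mathcal E_A(f)\le\frac{2}{1-\sqrt{1-a}}\,\mathcal E_A(f).
\]
\end{theorem}

The second inequality holds because the last constant equals $(2+2\sqrt{1-a})/a$ and $\sqrt{1-a}\ge1-a$. For the first, we write the variance as a sum over pairs of points. In this form the constant is an affine function of $|A|$, so the constants of the two halves add up to the constant of the whole. It remains to bound the pairs with one point in each half, and this can be done term by term.

\subsection{The biased Samorodnitsky inequality and exit times}

Fix $0<p<1$ and put $q=1-p$. Let $\mu_p$ be the product measure under which each coordinate equals $1$ with probability $p$, and let $\E_p$ be the corresponding expectation. For $g:\{0,1\}^n\to\R$, put
\[
\mathcal E_p(g)=\frac14\sum_{i=1}^n\E_p\Big[\big(g(x)-g(x^{\oplus i})\big)^2\Big].
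\]
Samorodnitsky~\cite{Sam} extended the edge-isoperimetric inequality of the uniform cube to real-valued functions with a given support. The following biased version is the second main theorem of~\cite{CSY}. For $g=\one_A$ it is the biased edge-isoperimetric inequality (see~\cite{EKL,KK}).

\begin{theorem}[{\cite[Theorem 6]{CSY}}]\label{thm:biased}
Let $A\subseteq\{0,1\}^n$ be non-empty and increasing, and let $g:\{0,1\}^n\to\R$ vanish outside $A$. Then
\begin{equation}\label{eq:biased}
4p\,\mathcal E_p(g)\ge\frac{\E_p[|g|]^2}{\mu_p(A)}\log_p\mu_p(A).
\end{equation}
For $g\not\equiv0$, equality holds if and only if $A$ is an increasing subcube and $g$ is constant on $A$.
\end{theorem}

The proof in~\cite{CSY} follows the one in~\cite{Sam}. After an averaging step, a minimization and a discriminant computation, it arrives at two transcendental inequalities. These are settled by following the signs of a long chain of derivatives. We use the same induction hypothesis, but we split $\log_p\mu_p(A)$ into two summands and apply Cauchy--Schwarz for each. What remains is a single inequality for $x/\log_px$, which follows from convexity in a few lines.

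The $p$-biased \emph{Glauber dynamics} repeatedly picks a uniformly random coordinate and resamples it according to $\mu_p$. Theorem~\ref{thm:biased} bounds the time it needs to leave an increasing set.

\begin{theorem}[{\cite[Theorem 7]{CSY}}]\label{thm:exit}
Let $A$ be a non-empty proper increasing subset of $\{0,1\}^n$. Start the Glauber dynamics from $\nu=\mu_p(\,\cdot\mid A)$, and let $\tau$ be the first time it is outside $A$. Then
\[
\E_\nu[\tau]\le\frac{n}{q\log_p\mu_p(A)},
\]
with equality exactly when $A$ is an increasing subcube.
\end{theorem}

\subsection{Organization}

Theorems~\ref{thm:poincare}, \ref{thm:biased} and~\ref{thm:exit} are proved in Sections~\ref{sec:poincare}, \ref{sec:biased} and~\ref{sec:exit}, and Section~\ref{sec:conclusion} discusses what remains open. The appendix, which the other proofs do not use, gives a short proof of Theorem~\ref{thm:FF} with its original constant.

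In all the inductions we write $A_j=\{x\in\{0,1\}^{n-1}:(x,j)\in A\}$ and $f_j(x)=f(x,j)$ for $j\in\{0,1\}$. If $A$ is increasing, then so are $A_0$ and $A_1$, and $A_0\subseteq A_1$.

\section{Proof of Theorem~\ref{thm:poincare}}\label{sec:poincare}

\subsection{Preliminaries}

For $f:A\to\R$, define two sums over unordered pairs of distinct points,
\[
V(f)=\sum_{\{x,y\}\subseteq A}\big(f(x)-f(y)\big)^2,\qquad
Q(f)=\sum_{\substack{\{x,y\}\subseteq A\\ x,y\text{ adjacent}}}\big(f(x)-f(y)\big)^2 .
\]
Then $V(f)=|A|^2\Var_A[f]$ and $Q(f)=2|A|\,\mathcal E_A(f)$. So we must prove that
\begin{equation}\label{eq:goal}
V(f)\le\big(2^{n+1}-|A|\big)\,Q(f).
\end{equation}
We allow $A$ to be empty, in which case both sides vanish.

\subsection{Induction part}

For $n=0$ both sides of~\eqref{eq:goal} vanish. For $n\ge1$, put $\delta=f_0-f_1$ on $A_0$, and
\[
W=\sum_{x\in A_0}\sum_{y\in A_1}\big(f_0(x)-f_1(y)\big)^2,\qquad D=\sum_{x\in A_0}\delta(x)^2.
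\]
Sorting pairs by their last coordinates gives
\[
V(f)=V(f_0)+V(f_1)+W,\qquad Q(f)=Q(f_0)+Q(f_1)+D.
\]
Let $k_j=2^n-|A_j|$, so that $k_0\ge k_1\ge 2^{n-1}$. The induction hypothesis says that $V(f_j)\le k_jQ(f_j)$, and the constant in~\eqref{eq:goal} is $k_0+k_1$.

\begin{lemma}\label{lem:cross}
$\displaystyle W\le\frac{k_1}{k_0}V(f_0)+\frac{k_0}{k_1}V(f_1)+2^nD$.
\end{lemma}

Since $2^n\le k_0+k_1$, the lemma completes the induction:
\[
V(f)\le(k_0+k_1)\left(\frac{V(f_0)}{k_0}+\frac{V(f_1)}{k_1}+D\right)\le(k_0+k_1)\,Q(f).
\]

\subsection{Cross-term part}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
A term of $W$ with $y=x$ equals $\delta(x)^2$. For distinct $x,y\in A_0$ we take the terms $(x,y)$ and $(y,x)$ together. Expanding and using the AM--GM inequality,
\begin{align*}
&\big(f_0(x)-f_1(y)\big)^2+\big(f_0(y)-f_1(x)\big)^2\\
&\qquad=2\big(f_0(x)-f_0(y)\big)\big(f_1(x)-f_1(y)\big)+\delta(x)^2+\delta(y)^2\\
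&\qquad\le\frac{k_1}{k_0}\big(f_0(x)-f_0(y)\big)^2+\frac{k_0}{k_1}\big(f_1(x)-f_1(y)\big)^2+\delta(x)^2+\delta(y)^2.
\end{align*}
For $x\in A_0$ there are exactly $k_0-k_1$ points $y\in A_1\setminus A_0$. For each of them, Cauchy--Schwarz gives
\[
\big(f_0(x)-f_1(y)\big)^2=\big(f_1(x)-f_1(y)+\delta(x)\big)^2\le\frac{k_0}{k_1}\big(f_1(x)-f_1(y)\big)^2+\frac{k_0}{k_0-k_1}\,\delta(x)^2.
\]
Add up these bounds. Each term of $V(f_0)$ or $V(f_1)$ appears at most once, and each $\delta(x)^2$ has total coefficient at most $1+(|A_0|-1)+k_0=2^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:biased}}\label{sec:biased}

\subsection{Preliminaries}

Write $I(g)=4\mathcal E_p(g)$. Conditioning on the last coordinate gives
\begin{equation}\label{eq:split}
I(g)=p\,I(g_1)+q\,I(g_0)+\E_p\big[(g_1-g_0)^2\big].
\end{equation}
We use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
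\frac{X^2}{\alpha}+\frac{Y^2}{\beta}\ge\frac{(X+Y)^2}{\alpha+\beta}\qquad(\alpha,\beta>0).
\end{equation}
The only other ingredient is the following lemma, proved in Section~\ref{sec:twopoint}.

\begin{lemma}\label{lem:twopoint}
Let $\phi(x)=x/\log_px$ for $0<x<1$. Then $\phi(p+qt)>p+\phi(t)/q$ for all $0<t<1$.
\end{lemma}

\subsection{Induction part}\label{sec:induction}

Since $I(|g|)\le I(g)$, we may assume that $g\ge0$. For $n=0$ both sides of~\eqref{eq:biased} vanish. For $n\ge1$, put $a_j=\mu_p(A_j)$ and $s_j=\E_p[g_j]$, and note that $a_1>0$. Put also
\[
a=\mu_p(A)=pa_1+qa_0,\qquad s=\E_p[g]=ps_1+qs_0,\qquad t=a_0/a_1\in[0,1].
\]
The function $g_1-g_0$ vanishes outside $A_1$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:support}
\E_p\big[(g_1-g_0)^2\big]\ge(s_1-s_0)^2/a_1.
\end{equation}

If $t=0$, then $g_0\equiv0$, $a=pa_1$ and $s=ps_1$. By~\eqref{eq:split}, \eqref{eq:support} and the induction hypothesis,
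\[
pI(g)\ge\frac{ps_1^2}{a_1}\,(\log_pa_1+1)=\frac{s^2}{a}\log_pa.
\]

If $t>0$, the same three facts and the identity $\log_pa_0=\log_pa_1+\log_pt$ give
\begin{equation}\label{eq:brackets}
pI(g)\ge\left[\frac{ps_1^2}{a_1}+\frac{qs_0^2}{a_0}\right]\log_pa_1+\frac1{a_1}\left[\frac{qs_0^2}{t}\log_pt+p(s_1-s_0)^2\right].
\end{equation}
By~\eqref{eq:CS} the first bracket is at least $s^2/a$. This settles the case $t=1$, where $a=a_1$. For $0<t<1$, put $u=p+qt=a/a_1$. Since $p(s_1-s_0)=s-s_0$, the second bracket equals
\begin{equation}\label{eq:second}
\frac{s_0^2}{\phi(t)/q}+\frac{(s-s_0)^2}{p}\ge\frac{s^2}{\phi(t)/q+p}\ge\frac{s^2}{\phi(u)},
\end{equation}
where we used~\eqref{eq:CS} and Lemma~\ref{lem:twopoint}. Hence
\[
pI(g)\ge\frac{s^2}{a}\log_pa_1+\frac{s^2}{a}\log_pu=\frac{s^2}{a}\log_pa.
\]

\subsection{Two-point inequality part}\label{sec:twopoint}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
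Let $u=p+qt$. The intervals $[pt,p]$ and $[t,u]$ have the same length, and the second starts further to the right. For $r>1$ the function $x^r$ is strictly convex, so
\[
u^r-t^r>p^r-(pt)^r\ge(1-t)\,p^r.
\]
Integrate over $1<r<2$, using the identity $(1-x)\phi(x)=\ln(1/p)\int_1^2x^r\,dr$ and the value $\phi(p)=p$. This gives
\[
(1-u)\phi(u)-(1-t)\phi(t)>(1-t)\,qp.
\]
Now divide by $1-u=q(1-t)$.
\end{proof}

\subsection{Equality case}

Suppose that $g\not\equiv0$ attains equality in~\eqref{eq:biased}. Then so does $|g|$, and $s=\E_p[|g|]>0$. The last inequality in~\eqref{eq:second} is strict when $s>0$, so $t\in\{0,1\}$. Thus either $A\subseteq\{x_n=1\}$, or membership in $A$ does not depend on $x_n$. The same holds for every coordinate by symmetry, so $A$ is an increasing subcube.

Now let $A=\{x:x_i=1\text{ for all }i\in K\}$, so that $\log_p\mu_p(A)=|K|$. For any $g$ vanishing outside $A$, each direction in $K$ contributes $\E_p[g^2]/p$ to $I(g)$. Therefore
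\[
pI(g)\ge|K|\,\E_p[g^2]\ge|K|\,\frac{\E_p[|g|]^2}{\mu_p(A)}.
\]
The first inequality is an equality exactly when $g$ is constant on $A$, and then the second is an equality too. This completes the proof of Theorem~\ref{thm:biased}.\qed

\begin{remark}
For $p=1/2$, Section~\ref{sec:induction} also proves Samorodnitsky's inequality, which is~\eqref{eq:biased} for an arbitrary non-empty set $A$. Flipping the last coordinate if necessary, we may assume that $a_0\le a_1$. For $g\ge0$ we have $s_j-s_{1-j}\le\E_p[(g_j-g_{1-j})\one_{A_j}]$ for both values of $j$. So~\eqref{eq:support} still follows from Cauchy--Schwarz, and the rest is unchanged.
\end{remark}

\section{Proof of Theorem~\ref{thm:exit}}\label{sec:exit}

This deduction is the one in~\cite{CSY}, and we include it for completeness. Let $P$ be the transition operator of the Glauber dynamics, and let $a=\mu_p(A)\in(0,1)$. Put $v(x)=\E_x[\tau]$ for $x\in A$ and $v(x)=0$ otherwise. The function $v$ is finite because $P$ is irreducible, and $v-Pv=1$ on $A$ by the Markov property.

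The variance of $v$ in the $i$-th coordinate, with the others fixed, is $pq\,(v(x)-v(x^{\oplus i}))^2$. So Theorem~\ref{thm:biased} gives
\[
\E_p[v]=\E_p\big[v\,(v-Pv)\big]=\frac{pq}{n}\,I(v)\ge\frac qn\cdot\frac{\E_p[v]^2}{a}\log_pa.
\]
Since $\E_\nu[\tau]=\E_p[v]/a>0$, this is the stated bound. Equality forces equality in~\eqref{eq:biased} for $v$, so $A$ is then an increasing subcube. Conversely, for an increasing subcube of codimension $k$, the time $\tau$ is geometric with mean $n/(kq)$, which equals the bound.\qed

\section{Conclusion and open problems}\label{sec:conclusion}

Ding and Mossel asked whether the censored walk mixes in $O(n\log n)$ steps when $a=\mu(A)$ is bounded below. Chen~\cite{Chen} recently proved that it does, using Theorem~\ref{thm:FF} on sections of $A$. An appendix to that paper by Peres gives the bound $O(a^{-1}\log(e/a)\,n\log n)$, and the conjectured dependence on the density is $a^{-1}$.

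One may also ask for the best Poincar\'e constant at each density. Theorem~\ref{thm:FF} is sharp for $a=1$. It is also sharp for $a=3/4$, as one sees from $A=\{x_1+x_2\ge1\}$ and $f=x_1-x_2$. We do not know whether its constant can be improved for small $a$.

\appendix
\section{Proof of Theorem~\ref{thm:FF}}

The plan of this proof is that of Fei and Ferreira Pinto Jr.~\cite{FF}, who combine a directed Poincar\'e inequality with an approximate FKG inequality. Our contribution is an induction that replaces their heat flow in the first step. It repairs monotonicity one coordinate at a time, in the spirit of~\cite{GGLRS}, but it averages the two values on a violated edge instead of swapping them.

Let $A$ be increasing. Define $Q^-(f)$ as the sum of $(f(x)-f(y))_+^2$ over adjacent points $x\le y$ of $A$, where $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:directed}
For every $f:A\to\R$ there is an increasing $g:A\to\R$ with $\sum_A(f-g)^2\le\frac12Q^-(f)$.
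\end{lemma}

\begin{proof}
For $n=0$ take $g=f$. For $n\ge1$, let $h_0,h_1$ be the functions given by induction for $f_0,f_1$. On $A_0$ put $m=(h_0+h_1)/2$ and $e=(h_0-h_1)_+/2$, and define
\[
g_0=\min\{h_0,m\}=h_0-e,\qquad g_1=\max\{h_1,m\}=h_1+e.
\]
On $A_1\setminus A_0$ put $g_1=h_1$. Both $g_0$ and $g_1$ are increasing on $A_0$, and $g_0\le g_1$ there. Since $A_0$ is an increasing set and $g_1\ge h_1$, the function $g_1$ is increasing on all of $A_1$. Hence $g$ is increasing. At each point of $A_0$,
\[
\sum_{j=0}^1\Big[(f_j-g_j)^2-(f_j-h_j)^2\Big]=2e(f_0-f_1)-2e^2\le\tfrac12(f_0-f_1)_+^2.
\]
Sum over $A_0$ and apply the induction hypothesis.
\end{proof}

From now on $A$ is non-empty, probabilities and moments refer to the uniform measure on $A$, and $\rho=\sqrt{1-\mu(A)}$. The next lemma is~\cite[Theorem 1.12]{FF}, and we claim no novelty for it. Its proof uses Harris's inequality~\cite{Har}: $\mu(S\cap T)\ge\mu(S)\mu(T)$ for increasing $S,T\subseteq\{0,1\}^n$.

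\begin{lemma}\label{lem:FKG}
If $g$ is increasing and $h$ is decreasing on $A$, then $\Cov(g,h)\le\rho\sqrt{\Var[g]\Var[h]}$.
\end{lemma}

\begin{proof}
Let $u(s)=\Pr(g>s)$ and $w(t)=\Pr(h>t)$. Hoeffding's identity states that $\Cov(g,h)=\iint c(s,t)\,ds\,dt$, where $c=\Pr(g>s,\,h>t)-uw$. Clearly $c\le w(1-u)$. Harris's inequality gives $\Pr(g>s,\,h\le t)\ge\mu(A)\,u(1-w)$, that is, $c\le\rho^2u(1-w)$. This finishes the proof if $\rho=0$.

Otherwise put $\kappa(u,r)=(1-u)\one_{\{r(1-u)<u\}}$. For $u,w\in[0,1]$ and $\lambda>0$,
\[
\int_0^\infty\kappa(u,r/\lambda)\,\kappa(w,r)\,dr=\min\{\lambda u(1-w),\,w(1-u)\}.
\]
Let $G(r)=\int\kappa(u(s),r)\,ds$ and $H(r)=\int\kappa(w(t),r)\,dt$. For $\lambda=1$ the minimum equals $\min\{u,w\}-uw$, so Hoeffding's identity gives $\int_0^\infty G^2=\Var[g]$ and $\int_0^\infty H^2=\Var[h]$. Taking $\lambda=\rho^2$ and applying Cauchy--Schwarz,
\[
\Cov(g,h)\le\int_0^\infty G(r/\rho^2)H(r)\,dr\le\rho\sqrt{\Var[g]\Var[h]}.\qedhere
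\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FF}]
Apply Lemma~\ref{lem:directed} to $f$ and to $-f$. Since $Q^-(f)+Q^-(-f)=Q(f)=2|A|\,\mathcal E_A(f)$, we obtain an increasing $g$ and a decreasing $h$ with
\[
\mathcal E_A(f)\ge\Var[f-g]+\Var[f-h]=2\Var[f]-2\Cov(f,g+h)+\Var[g]+\Var[h].
\]
By the AM--GM inequality and Lemma~\ref{lem:FKG},
\[
2\Cov(f,g+h)\le(1+\rho)\Var[f]+\frac{\Var[g+h]}{1+\rho}\le(1+\rho)\Var[f]+\Var[g]+\Var[h].
\]
Hence $\mathcal E_A(f)\ge(1-\rho)\Var[f]$.
\end{proof}

\end{document}
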